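# Kernels of Prym decompositions for arbitrary Galois covers of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recillas and Rodríguez decomposed the Jacobian of the Galois closure of a fourfold cover into Prym varieties and computed the degree of the isogeny. We prove a degree formula valid for every finite group, base curve and ramification. We also express the group structure of the kernel, and the polarization types of the factors, through cohomology of the finite group. For $S_4$ we find all invariant factors of the Recillas–Rodríguez kernel. We evaluate the degree for $S_5$ with arbitrary ramification, and for every $S_n$ with simple ramification.

## 1. Introduction

Let a finite group $G$ act faithfully on a smooth connected complex projective curve $W$, and let $g$ be the genus of $T=W/G$. For subgroups $H\subset H'$, write $P(H,H')$ for the Prym variety of $W/H\to W/H'$.

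### 1.1. Known results

Take $G=S_4$. Let $D$ be a Sylow 2-subgroup, $D_+\subset D$ the Klein subgroup that is not normal in $G$, and $D_-\subset D$ the cyclic subgroup of order 4. The main theorem of Recillas and Rodríguez [RR, Theorem 9.1(ii)] concerns the isogeny
$$\phi:JT\times P(\mathfrak A_4,G)\times P(D,G)^2\times P(D_+,D)^3\times P(D_-,D)^3\to JW .$$
On successive copies of a factor, $\phi$ is the pullback followed by $1,\tau,\tau^2$, where $\tau$ has order 3.

Let $\alpha,\beta,\gamma,\delta$ count the branch points whose monodromy is a transposition, a 3-cycle, a double transposition and a 4-cycle. Put $\mu=1$ if $\alpha=\delta=0$, and $\nu=1$ if $\gamma=\delta=0$; otherwise these numbers are $0$. Their result is
$$\deg\phi=2^{68g-58+15\alpha+22\beta+12\gamma+21\delta-\mu-3\nu-3\mu\nu}\;3^{6g-3+\alpha+\beta+\delta}.\tag{1}$$

The best related results known to me are the following.

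- The monograph of Lange and Rodríguez [LRo] treats covers of degree at most four and several further groups and series of groups.
- For general $G$, the decomposition and the dimensions of its factors are known [LRe1, CR, Ro].
- In degree five, Lange–Recillas [LRe2] and Moraga [Mo] identify the factors, and Moraga computes their dimensions and induced polarizations.
- Lange and Pauly [LP] compute certain polarization types for étale covers whose group is a Weyl group.
- Lange–Rojas [LRj] and Jiménez [Ji] give algorithms for the polarizations and kernel orders of one given action, starting from its symplectic representation.

I know of no previous degree formula for general $G$, and no previous determination of the group $\ker\phi$.

### 1.2. Notation

The orbifold fundamental group of the cover is
$$\Gamma=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_r\mid c_i^{m_i},\ w\rangle,\qquad w=\prod_j[a_j,b_j]\prod_i c_i .$$
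There is a surjection $\theta:\Gamma\to G$ with kernel $\pi_1(W)$. We use the same letters for the images of the generators. The inertia group $C_i=\langle c_i\rangle\subset G$ has order $m_i$.

A *lattice* is a $\mathbb ZG$-module that is free of finite rank over $\mathbb Z$. Put $\Lambda=H^1(W,\mathbb Z)$, so that $JW=\Lambda_{\mathbb R}/\Lambda$. For a lattice $L$, inflation and restriction give a natural exact sequence
$$0\to H^1(G,L)\to H^1(\Gamma,L)\to(\Lambda\otimes L)^G\to S(L)\to0,\tag{2}$$
where $S(L)=\ker\big(H^2(G,L)\to H^2(\Gamma,L)\big)$. In particular, $H^1(G,L)$ is the torsion subgroup of $H^1(\Gamma,L)$.

Let $\Lambda(L)$ be the image of $H^1(\Gamma,L)$ in $(\Lambda\otimes L)^G$, and set
$$A(L)=(\Lambda_{\mathbb R}\otimes L)^G/\Lambda(L).$$
Then $S(L)$ is a finite subgroup of $A(L)$, and $A(L)/S(L)$ is the identity component of $(JW\otimes L)^G$. Thus $A$ is an additive functor from lattices to abelian varieties.

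Lemma 6 shows that its values include the Jacobians and Prym varieties of all intermediate covers, exactly and not merely up to isogeny. Pullbacks, norms and elements of $G$ all come from maps of lattices.

For a saturated sublattice $L\subset\mathbb Z[G/H]$, let $Y_L$ be the image of $A(L)$ in $J(W/H)$. These subvarieties include the isotypical components and the factors of every group algebra decomposition.

For a subgroup $C$, put $N_C=\sum_{x\in C}x$. Let $I_G$ be the augmentation ideal. For a $G$-module $M$ define
$$M\langle C\rangle=\ker(N_C|_M),\qquad U(M)=I_GM+\sum_iM\langle C_i\rangle,\qquad Q(M)=\big(M/U(M)\big)_{\rm tors}.$$

### 1.3. New results

**Theorem 1 (degree).** *For lattices $L\subset L'$ of finite index, the isogeny $A(L)\to A(L')$ has degree*
$$d(L,L')=[L':L]^{2g-2}\prod_{i=1}^r\big[L'\langle C_i\rangle:L\langle C_i\rangle\big]\cdot[L'^G:L^G]\,[N_GL':N_GL]\,\frac{|H^1(G,L)|\,|Q(L')|}{|H^1(G,L')|\,|Q(L)|}.$$
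*It depends on the cover only through $g$ and the conjugacy classes of the $C_i$.*

A finite abelian group $K$ is determined by the orders of its torsion subgroups $K[m]$. So the next theorem determines the kernels as groups.

**Theorem 2 (structure).**

(a) *Let $L\subset L'$ have finite index, and let $\Sigma\subset S(L)$ be a subgroup mapping into a subgroup $\Sigma'\subset S(L')$. Let $K$ be the kernel of $A(L)/\Sigma\to A(L')/\Sigma'$. For $m\ge1$ put $L_m=L'\cap m^{-1}L$. Let $\Sigma_m\subset S(L_m)$ consist of the classes sent into $\Sigma'$ by the inclusion $L_m\to L'$, and into $\Sigma$ by $m:L_m\to L$. Then*
$$|K[m]|=d(L,L_m)\,|\Sigma_m|/|\Sigma| .$$
*For every $Y_L$, the kernel of the induced polarization is isomorphic to such a group $K$.*

(b) *The class of an extension of $G$ by $L$ lies in $S(L)$ if and only if each $c_i$ has a lift $\tilde c_i$ of order $m_i$ and $\prod[\tilde a_j,\tilde b_j]\prod\tilde c_i\in U(L)$. The last condition does not depend on the choice of such lifts.*

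(c) *Fix $G$, $g$ and the conjugacy classes of $c_1,\dots,c_r$. Let $\mathcal M$ be the quotient of $H_2(G,\mathbb Z)$ by the classes $x\wedge y$, where $x\in\bigcup C_i$ and $y$ commutes with $x$. The covers with these data fall into at most $|\mathcal M|$ classes, on each of which all the subgroups $S(L)$, all the groups $K$, and the polarization types of all $Y_L$ are constant.*

*For $G=S_n$ there are at most two classes, and there is only one if some $m_i$ is even.*

Some such invariant is necessary in (c). Étale Klein covers of a genus 2 curve have $|\mathcal M|=2$, and their Prym varieties have two possible polarization types [BO].

**Theorem 3 (the Recillas–Rodríguez kernel).** *For every $S_4$-cover,*
$$\ker\phi\cong(\mathbb Z/2)^{k_1}\oplus(\mathbb Z/4)^{k_2}\oplus(\mathbb Z/8)^{k_3}\oplus(\mathbb Z/3)^{6g-3+\alpha+\beta+\delta},$$
*where*
$$\begin{aligned}
k_1&=18g-18+5\alpha+6\beta+2\gamma+7\delta+4\mu+\nu-3\mu\nu,\\
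k_2&=10g-8+2\alpha+2\beta+5\gamma+4\delta-\mu+\nu,\\
k_3&=10g-8+2\alpha+4\beta+2\delta-\mu-2\nu .
\end{aligned}$$

For $G=S_n$, choose a lattice $L_\chi$ in each irreducible representation. Matrix coefficients then give a $G$-equivariant isogeny
$$\Phi:\prod_\chi A(L_\chi)^{\chi(1)}\to JW,$$
constructed in §5. The isogeny $\phi$ is a special case.

For a partition $\lambda$ of $n$, let $\mathcal T_\lambda$ be the set of standard tableaux, and $\mathcal T^-_\lambda$ the subset in which 2 lies below 1. Let $f_\lambda$ and $d_\lambda$ be their cardinalities. An *inversion* of a tableau $t$ is a pair of boxes $(x,y)$ with $x$ in a column strictly left of $y$ and $t(x)>t(y)$. With $\operatorname{ct}$ denoting column minus row, put
$$\operatorname{wt}(t)=\prod_{\text{inversions}}\big(1-(\operatorname{ct}x-\operatorname{ct}y)^{-2}\big).$$
Also put $a_{(n)}=1$ and
$$a_\lambda=\gcd\Big\{\tbinom{\lambda_i+j}{j}:i\ge1,\ 1\le j\le\lambda_{i+1}\Big\}\quad(\lambda\ne(n)),\qquad I_n=\prod_\lambda(n!/f_\lambda)^{f_\lambda^2/2}.$$

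**Theorem 4 (every degree).** *Let $W$ be the Galois closure of a degree $n$ cover with monodromy group $S_n$ and $r>0$ branch points, all simple. For the Specht lattices,*
$$\deg\Phi=n!\;I_n^{2g-2}\,\ell_n^{\,r}\prod_\lambda a_\lambda^{f_\lambda},\qquad 
\ell_n^2=2^{-n!/2}I_n\prod_\lambda\frac{\prod_{t\in\mathcal T_\lambda^-}\operatorname{wt}(t)^{f_\lambda}}{\prod_{t\in\mathcal T_\lambda}\operatorname{wt}(t)^{d_\lambda}} .$$

Let $R_k\subset\mathbb Z^k$ be the sum-zero lattice. For $S_5$ we use seven lattices: $\mathbb Z$, $R_5$, $R_6$ (for the transitive action on six points), their three twists by the sign, and the cycle lattice $Z$ of the complete graph on five vertices. The lattices $\mathrm{sgn},R_5,R_6$ give the Prym varieties of the subcovers of degrees $2,5,6$.

**Theorem 5 (fivefold covers).** *For an $S_5$-cover, let $n_\rho$ count the branch points of cycle type $\rho$. Put $\mu'=1$ if all $c_i$ are even permutations, and $\nu'=1$ if all have odd order; otherwise these numbers are $0$. For the lattices above, $\deg\Phi=2^{p_2}3^{p_3}5^{p_5}$, where*
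$$\begin{aligned}
p_2&=260g-240+55n_2+54n_{22}+88n_3+89n_4+96n_5+103n_{32}-\mu'-6\nu',\\
p_3&=84g-78+21n_2+16n_{22}+24n_3+29n_4+32n_5+33n_{32},\\
p_5&=70g-65+16n_2+18n_{22}+18n_3+28n_4+24n_5+28n_{32}.
\end{aligned}$$

**Sources of the methods.** Prym varieties attached to lattices go back to Kanev, Donagi [Do] and Mérindol [Me]; see [DP] for their description by local systems. The cocycle complex in §3 is classical [We]. The invariant in §4 is a variant of the lifting invariants of Fried and Serre [Se] and of Catanese–Lönne–Perroni [CLP]. The Specht lattice computations adapt [Ja, §24] and [JM].

## 2. Jacobians and Prym varieties as values of $A$

**Lemma 6.**

(a) *$A(\mathbb Z[G/H])=J(W/H)$. For $H\subset H'$, the projection $\mathbb Z[G/H]\to\mathbb Z[G/H']$ induces the norm, and its transpose induces the pullback. Right multiplication by $x^{-1}$ on $\mathbb ZG$ induces $x$ on $JW$.*

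(b) *If $L$ is the kernel of this projection, then $A(L)=P(H,H')$.*

(c) *Let $L\subset M=\mathbb Z[G/H]$ be saturated. Then $Y_L=A(L)/\ker(S(L)\to S(M))$. Its complementary subvariety is $Y_{L^\perp}$, where $\perp$ refers to the standard form on $M$.*

*Proof.* (a) Identify $\Lambda^H$ with $(\Lambda\otimes\mathbb Z[G/H])^G$ by $v\mapsto\sum_{xH}xv\otimes xH$. By Shapiro's lemma, $H^1(\Gamma,\mathbb Z[G/H])=\operatorname{Hom}(\theta^{-1}H,\mathbb Z)$. This equals $H^1(W/H,\mathbb Z)$, since $\pi_1(W/H)$ is the quotient of $\theta^{-1}H$ by a subgroup generated by torsion elements. Its map to $\Lambda^H$ is the pullback.

Under our identification, the three maps in the statement induce $\sum_{x\in H'/H}x$, the inclusion $\Lambda^{H'}\subset\Lambda^H$, and $x$. These are the norm, the pullback and the action of $x$.

(b) The long exact cohomology sequence identifies $\Lambda(L)$ with the kernel of the norm on $H^1(W/H,\mathbb Z)$. This is the lattice of the Prym variety.

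(c) Since $L$ is saturated, the lattice of $Y_L$ is $\Lambda(M)\cap(\Lambda\otimes L)^G$. The first assertion follows from (2). The tensor product of the intersection form and the standard form restricts on $\Lambda(M)$ to a positive multiple of the intersection form of $W/H$. Hence $Y_L$ and $Y_{L^\perp}$ are orthogonal, and their dimensions add up to that of $J(W/H)$. ∎

By (a), the image on $JW$ of an idempotent $e\in\mathbb QG$ is $Y_L$ for $L=\mathbb ZG\cap\mathbb QGe^*$, where $*$ inverts group elements. So Theorem 2(a) applies to every group algebra decomposition, for every $G$.

## 3. Proof of Theorem 1

Let $M$ be any $G$-module. A cocycle $z$ on the free group on $a_j,b_j,c_i$ has arbitrary values on the generators. It descends to $\Gamma$ exactly when $N_{C_i}z(c_i)=0$ for all $i$ and $z(w)=0$. Hence $H^1(\Gamma,M)$ is the middle cohomology of the complex
$$M\longrightarrow M^{2g}\oplus\bigoplus_iM\langle C_i\rangle\xrightarrow{\ \partial\ }M,\qquad\partial z=z(w),\tag{3}$$
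whose first map is the coboundary.

**Lemma 7.** *The cohomology groups of (3) are $M^G$, $H^1(\Gamma,M)$ and $M/U(M)$. Moreover, the sequence*
$$H^1(\Gamma,M)\xrightarrow{\ \rm res\ }\bigoplus_iM\langle C_i\rangle/(c_i-1)M\xrightarrow{\ \rm sum\ }M_G\tag{4}$$
*is exact.*

*Proof.* Let $M_i$ be subgroups with $(c_i-1)M\subset M_i\subset M\langle C_i\rangle$. We claim that
$$\partial\Big(M^{2g}\oplus\bigoplus M_i\Big)=I_GM+\sum M_i .$$
The inclusion $\subset$ holds because $\partial z\equiv\sum z(c_i)$ modulo $I_GM$.

For the converse, let $\xi$ be the projection of $M$ onto its quotient by the left side. Consider the subgroup $G_0=\{x\in G:\xi x=\xi\}$. We show by induction along the word $w$ that every generator lies in $G_0$. Let $p\in G_0$ be the product of the factors already treated.

A factor $[a,b]=aba^{-1}b^{-1}$ contributes
$$p(1-aba^{-1})z(a)+p(a-aba^{-1}b^{-1})z(b)$$
to $\partial z$. Varying $z(a)$ gives $aba^{-1}\in G_0$. Varying $z(b)$ then gives $\xi a=\xi b^{-1}$, so $ab\in G_0$. Therefore $a,b\in G_0$.

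A factor $c_i$ contributes $p\,z(c_i)$. So $\xi(M_i)=0$, and therefore $c_i\in G_0$.

Thus $G_0=G$, and $\xi$ kills $I_GM+\sum M_i$. This proves the claim.

Taking $M_i=M\langle C_i\rangle$ gives the first assertion. Now take $M_i=(c_i-1)M$. The claim shows that a cochain with $\sum z(c_i)\in I_GM$ can be corrected to a cocycle without changing any $z(c_i)$ modulo $(c_i-1)M$. This gives (4). ∎

*Proof of Theorem 1.* Let $u:X\to X'$ be a map of finitely generated abelian groups that is rationally an isomorphism. Put
$$q(u)=\frac{|\operatorname{coker}u|}{|\ker u|}=[X'/{\rm tors}:X/{\rm tors}]\,\frac{|X'_{\rm tors}|}{|X_{\rm tors}|}.$$
The inclusion $L\subset L'$ gives an injection of the complexes (3), with finite cokernel. By the long exact sequence, the alternating product of the numbers $q$ on the terms equals the alternating product on cohomology. Thus
$$q(H^1)=[L':L]^{2g-2}\prod_i\big[L'\langle C_i\rangle:L\langle C_i\rangle\big]\cdot q(H^0)\,q(H^2).$$

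Here $q(H^0)=[L'^G:L^G]$, and (2) gives
$$q(H^1)=d(L,L')\,|H^1(G,L')|/|H^1(G,L)|.$$
Finally, $I_GL\subset U(L)\subset\ker N_G$, and $\ker N_G/I_GL$ is finite. So $N_G$ identifies $(L/U(L))/{\rm tors}$ with $N_GL$, and
$$q(H^2)=[N_GL':N_GL]\,|Q(L')|/|Q(L)|.$$
This proves the formula. Conjugating $C_i$ changes neither its index in the product nor $U(L)$ and $U(L')$. ∎

## 4. Proof of Theorem 2

**(a)** The lattice of $A(L)/\Sigma$ is the preimage $\Lambda_\Sigma$ of $\Sigma$ in $(\Lambda\otimes L)^G$. Define $\Lambda_{\Sigma'}$ similarly. Then $K=\Lambda_{\Sigma'}/\Lambda_\Sigma$, and $K[m]=N/\Lambda_\Sigma$ with $N=\Lambda_{\Sigma'}\cap m^{-1}\Lambda_\Sigma$. Since $\Lambda$ is free over $\mathbb Z$,
$$(\Lambda\otimes L')^G\cap m^{-1}(\Lambda\otimes L)^G=(\Lambda\otimes L_m)^G .$$
By naturality of (2), $N$ is the preimage of $\Sigma_m$ in this group. Hence $[N:\Lambda(L)]=|\Sigma_m|\,d(L,L_m)$. Dividing by $[\Lambda_\Sigma:\Lambda(L)]=|\Sigma|$ gives the formula.

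For complementary subvarieties $Y,Y'$ of a principally polarized abelian variety, the polarization induced on $Y$ has kernel $Y\cap Y'$. This group is isomorphic to the kernel of the addition map on $Y\times Y'$ [RR, Proposition 2.4]. By Lemma 6(c), the formula applies to this map, using the inclusion $L\oplus L^\perp\subset\mathbb Z[G/H]$ and $\Sigma'=0$.

**(b)** The class of an extension $\mathcal E$ inflates to zero exactly when $\theta$ lifts to $\mathcal E$. This requires lifts $\tilde c_i$ of order $m_i$. Choose them, choose any lifts $\tilde a_j,\tilde b_j$, and let $\tilde w\in L$ be the resulting value of $w$.

The other such choices are obtained by multiplying the lifts on the left by the components of an element $z\in L^{2g}\oplus\bigoplus L\langle C_i\rangle$. This replaces $\tilde w$ by $\tilde w+\partial z$. By Lemma 7, the image of $\partial$ is $U(L)$, and (b) follows.

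**(c)** Write $G=F/R$ with $F$ free, and let $\hat G=F/[F,R]$. This is a central extension of $G$. By Hopf's formula, its kernel meets $[\hat G,\hat G]$ in $H_2(G,\mathbb Z)$. The class $x\wedge y$ is the commutator of lifts of $x$ and $y$.

Fix representatives $x_i$ of the given conjugacy classes, and lifts $\hat x_i\in\hat G$. For each cover, order the branch points so that $c_i=y_ix_iy_i^{-1}$ for some $y_i$. Put
$$\varepsilon=\prod_j[\hat a_j,\hat b_j]\prod_i\hat y_i\hat x_i\hat y_i^{-1}\in\ker(\hat G\to G).$$
The image of $\varepsilon$ in $\hat G^{\rm ab}$ does not depend on the cover. So all these elements lie in one coset of $H_2(G,\mathbb Z)$. Modulo the classes $x\wedge y$ of the statement, they take at most $|\mathcal M|$ values. We show that this value determines every $S(L)$.

Let $\mathcal E$ be an extension of $G$ by $L$ in which each $x_i$ has a lift $\tilde x_i$ of order $m_i$. This condition and the subgroup $U(L)$ do not depend on the cover. Since $\mathcal E/U(L)$ is a central extension of $G$, we can fix a homomorphism $\rho:\hat G\to\mathcal E/U(L)$ over $G$.

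Then $\rho(\hat x_i)=u_i\tilde x_i$, with central elements $u_i$ independent of the cover. Using the lifts $\tilde c_i=\tilde y_i\tilde x_i\tilde y_i^{-1}$, we get
$$\tilde w=\rho(\varepsilon)-\sum u_i\quad\text{in }L/U(L).$$
By (b), it remains to show that $\rho(x\wedge y)=0$ when $x\in\langle x_i\rangle$ and $y$ commutes with $x$.

Let $\tilde x\in\langle\tilde x_i\rangle$ lift $x$, and write $\tilde y\tilde x\tilde y^{-1}=v\tilde x$ with $v\in L$. This element has the same order as $x$, so $N_{\langle x\rangle}v=0$. Hence $N_{\langle x_i\rangle}v=0$ and $v\in U(L)$, as required. The assertions about kernels and polarizations now follow from (a) and Theorem 1.

For $S_n$ we use Schur's results. The group $H_2(S_n,\mathbb Z)$ is trivial for $n\le3$ and has order 2 for $n\ge4$. In a Schur double cover, lifts of disjoint transpositions anticommute, and so do lifts of $(12)(34)$ and $(13)(24)$.

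If $m_i$ is even, then $C_i$ contains an involution $x$. Up to conjugacy, either $x=(12)$, or $x=(12)(34)x'$ with $x'$ fixing $1,2,3,4$. Take $y=(34)$ or $y=(13)(24)$ respectively. The lifts of $x$ and $y$ anticommute, so $\mathcal M=0$. ∎

## 5. The isogeny $\Phi$ and the proof of Theorem 4

Assume that every complex irreducible representation of $G$ is defined over $\mathbb Q$. Choose a lattice $L_\chi$ in each, with an invariant positive definite form. Put $f_\chi=\chi(1)$ and $h_\chi=|G|/f_\chi$. Define
$$\Phi:\bigoplus_\chi L_\chi\otimes L_\chi^\vee\to\mathbb ZG,\qquad v\otimes\xi\mapsto\sum_{x\in G}\xi(x^{-1}v)\,x .$$
This is a map of lattices when $G$ acts on the first tensor factors only. The action of $x$ on the second factors corresponds to right multiplication by $x^{-1}$. So $\Phi$ induces a $G$-equivariant map $\prod A(L_\chi)\otimes L_\chi^\vee\to JW$, which we also call $\Phi$.

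Below, $\det$ denotes the Gram determinant.

**Proposition 8.** *The map $\Phi$ is an isogeny, and*
$$\deg\Phi=|G|\;I^{2g-2}\prod_i\ell(C_i)\prod_\chi\left(\frac{|H^1(G,L_\chi)|}{|Q(L_\chi)|}\right)^{f_\chi}.$$
*Here $I=\prod_\chi h_\chi^{f_\chi^2/2}$, and*
$$\ell(C)^2=|C|^{-[G:C]}\prod_\chi\big(\det L_\chi\langle C\rangle\big)^{f_\chi}\left(\frac{h_\chi^{f_\chi}}{\det L_\chi}\right)^{\operatorname{rk}L_\chi\langle C\rangle}.$$

*Proof.* By Schur orthogonality, the standard form on $\mathbb ZG$ pulls back to the orthogonal sum of the tensor product forms, scaled by the $h_\chi$. Both $\mathbb ZG$ and $L_\chi\otimes L_\chi^\vee$ have determinant 1. So the map of lattices is injective, with image of index $I$.

The lattice $\mathbb ZG\langle C\rangle$ is an orthogonal sum of $[G:C]$ copies of $R_{|C|}$, each of determinant $|C|$. Comparing determinants shows that $\bigoplus L_\chi\langle C\rangle\otimes L_\chi^\vee$ has index $\ell(C)$ in it.

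The trivial summand maps onto $\mathbb ZN_G$. So the index on invariants is 1, and the index on the images of $N_G$ is $|G|$. Finally, $H^1(G,\mathbb ZG)=Q(\mathbb ZG)=0$. Apply Theorem 1. ∎

We will also use the standard isomorphism $H^1(G,L)\cong(L\otimes\mathbb Q/\mathbb Z)^G$, valid when $L^G=0$.

*Proof of Theorem 4.* Let $L=S^\lambda$ be the Specht lattice inside the tabloid module $M^\lambda$. The standard polytabloids $e_t$ form a basis of $L$, and they remain independent modulo every prime [Ja, §8]. Let $C=\langle(12)\rangle$. The trivial lattice has $H^1=Q=0$, so assume $\lambda\neq(n)$ in the first two steps.

*Step 1: $Q(L)=0$.* Take $t\in\mathcal T^-_\lambda$. Then $e_t\in L\langle C\rangle\subset U(L)$. Since $e_t$ generates the $G$-module $L$, we have $U(L)=L$.

*Step 2: $|H^1(G,L)|=a_\lambda$.* For $1\le j\le\lambda_{i+1}$, let $\psi_{ij}$ send a tabloid to the sum of all tabloids obtained by moving $j$ entries from row $i+1$ to row $i$. James's kernel intersection theorem [Ja, 17.18] says that, over every field, the Specht module is the kernel of $\psi=(\psi_{ij})$.

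So $\psi$ has the same rank over all fields, and its cokernel over $\mathbb Z$ is torsion-free. Hence $L\otimes\mathbb Q/\mathbb Z=\ker(\psi\otimes\mathbb Q/\mathbb Z)$.

An invariant element of $M^\lambda\otimes\mathbb Q/\mathbb Z$ has the same coefficient $u$ on all tabloids. Its image under $\psi_{ij}$ has constant coefficient $\binom{\lambda_i+j}{j}u$. The invariants of the kernel therefore form a cyclic group of order $a_\lambda$.

*Step 3: the determinants.* Young's orthogonal form [Ja, §25] gives an orthonormal basis $(v_t)_{t\in\mathcal T_\lambda}$ of $L_{\mathbb R}$ with
$$s_iv_t=\rho^{-1}v_t+\sqrt{1-\rho^{-2}}\;v_{s_it}.$$
Here $s_i=(i,i+1)$, and $\rho$ is the content of the box of $i+1$ minus that of the box of $i$.

Let $t_0$ be the tableau filled column by column. Both $e_{t_0}$ and $v_{t_0}$ span the unique line on which its column group acts by the sign. Normalize so that they are equal.

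If $t\ne t_0$, then some $i+1$ lies in a column strictly left of $i$. The tableau $s_it$ is standard, and its inversions are those of $t$ with this one pair removed. Also $e_t=s_ie_{s_it}$. Induction gives
$$e_t=\sqrt{\operatorname{wt}(t)}\;v_t+(\text{a combination of }v_u\text{ with fewer inversions}).$$
Thus $\det L=\prod_{t\in\mathcal T_\lambda}\operatorname{wt}(t)$.

The $(-1)$-eigenspace of $(12)$ has basis $(v_t)_{t\in\mathcal T_\lambda^-}$, and it contains $e_t$ for each $t\in\mathcal T^-_\lambda$. These $e_t$ are part of a basis of $L$, so they form a basis of $L\langle C\rangle$. Hence $\det L\langle C\rangle=\prod_{t\in\mathcal T^-_\lambda}\operatorname{wt}(t)$.

Transposing tableaux gives $d_\lambda+d_{\lambda'}=f_\lambda$, so $\prod h_\lambda^{f_\lambda d_\lambda}=I_n$. Therefore $\ell(C)=\ell_n$, and Proposition 8 gives the theorem. ∎

The proof needs only one simple branch point. Any non-simple branch point then contributes its factor $\ell(C_i)$ in place of $\ell_n$.

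## 6. Proof of Theorem 3

### 6.1. The lattices and the degree

Let $G=S_4$. Let $\eta_\pm$ be the quadratic character of $D$ with kernel $D_\pm$, and put $L_\pm=\operatorname{Ind}_D^G\eta_\pm$. By Lemma 6, the factors of $\phi$ are the varieties $A(L)$ for
$$L=\mathbb Z,\ \ \mathrm{sgn},\ \ R_3,\ \ L_+,\ \ L_- .$$
Each such $L$ lies in some $\mathbb Z[G/H]$. The pullback to $JW$ comes from $\Phi(\,\cdot\otimes\xi)$, where $\xi$ is the coefficient of the coset $H$. In each case the first $\operatorname{rk}L$ of the forms $\xi,\tau\xi,\tau^2\xi$ are a basis of $L^\vee$. Hence $\phi=\Phi$.

The group acts on $L_+=\mathbb Z^3$ by signed permutations, and $L_-=L_+\otimes\mathrm{sgn}$. Up to signed permutations of the basis $e_1,e_2,e_3$, elements of types $\alpha,\beta,\gamma,\delta$ send $(x,y,z)\in L_+$ to
$$(y,x,z),\qquad(y,z,x),\qquad(-x,-y,z),\qquad(y,-x,-z).$$
For type $\beta$, $L_\pm\langle C\rangle$ is the sum-zero sublattice. For the other types it has the following bases.

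| | $\alpha$ | $\gamma$ | $\delta$ |
|---|---|---|---|
| $L_+$ | $e_1-e_2$ | $e_1,e_2$ | $e_1,e_2,e_3$ |
| $L_-$ | $e_1+e_2,\ e_3$ | $e_1,e_2$ | $e_1,e_2$ |

We have $(R_3)_G=0$. Also $(L_\pm)_G=\mathbb F_2$, via the coordinate sum $s$ modulo 2. This gives the next table, whose last four columns list the rank and determinant of $L\langle C\rangle$.

| $L$ | $h$ | $\det L$ | $\#H^1(G,L)$ | $\#Q(L)$ | $\alpha$ | $\beta$ | $\gamma$ | $\delta$ |
|---|---|---|---|---|---|---|---|---|
| sgn | 24 | 1 | 2 | $2^\mu$ | 1, 1 | 0, 1 | 0, 1 | 1, 1 |
| $R_3$ | 12 | 3 | 3 | 1 | 1, 2 | 2, 3 | 0, 1 | 1, 2 |
| $L_+$ | 8 | 1 | 2 | $2^\nu$ | 1, 2 | 2, 3 | 2, 1 | 3, 1 |
| $L_-$ | 8 | 1 | 2 | $2^{\mu\nu}$ | 2, 2 | 2, 3 | 2, 1 | 2, 1 |

So $I=2^{34}3^3$, and the four values of $\ell$ are $2^{15}\cdot3$, $2^{22}\cdot3$, $2^{12}$ and $2^{21}\cdot3$. Proposition 8 recovers (1).

Put $K=\ker\phi$ and $\Lambda_\chi=\Lambda(L_\chi)\otimes L_\chi^\vee$. Let $\Psi_\chi:\mathbb ZG\to\operatorname{End}L_\chi=L_\chi\otimes L_\chi^\vee$ be the representation. By Schur orthogonality, $\Psi_\chi\Phi$ is $h_\chi$ times the projection onto the summand of $\chi$. Hence the $\Psi_\chi$ induce an embedding
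$$K=\Lambda\big/\Phi\Big(\bigoplus\Lambda_\chi\Big)\hookrightarrow\bigoplus_\chi\Lambda_\chi/h_\chi\Lambda_\chi .\tag{5}$$
Thus $24K=0$, and (1) determines the 3-part of $K$.

For $0\le j\le3$, let $k_j$ be the number of elementary divisors of $\bigoplus\Lambda_\chi\to\Lambda$ with 2-adic valuation $j$. Riemann–Hurwitz and (1) give
$$\begin{aligned}k_0+k_1+k_2+k_3&=48g-46+12\alpha+16\beta+12\gamma+18\delta,\\ k_1+2k_2+3k_3&=68g-58+15\alpha+22\beta+12\gamma+21\delta-\mu-3\nu-3\mu\nu .\end{aligned}\tag{6}$$
It remains to compute $k_3$ and $k_0$.

Write $P=\mathbb F_2[G/D]=\mathbb F_2\oplus E$, where $E\cong\mathbb F_2^3/\langle(1,1,1)\rangle$. The modules $\mathbb F_2$ and $E$ are the simple $\mathbb F_2G$-modules, and both are absolutely simple. Our five lattices reduce modulo 2 to $\mathbb F_2,\mathbb F_2,E,P,P$.

By Shapiro's lemma, $H^1(G,P)=\operatorname{Hom}(D,\mathbb F_2)$, with basis $\eta_+,\eta_-$. So $H^1(G,\mathbb F_2)$ and $H^1(G,E)$ are both one-dimensional. The nonzero class of $H^1(G,L_\pm)$ is given by the cocycle $(1-\eta_\pm)/2$ on $D$, and it reduces to $\eta_\pm$.

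### 6.2. Computation of $k_3$

We have $12K\cong(\mathbb Z/2)^{k_3}$. By (5), $12K\cong\Lambda/\Lambda'$, where
$$\Lambda'=\{x\in\Lambda:\Psi_\chi(x)\in2\Lambda_\chi\text{ whenever }L_\chi\ne R_3\}.$$
Let $\rho:\mathbb ZG\to\operatorname{End}P=P\otimes P^\vee$ be the representation. Its image is $\mathbb F_2\times\operatorname{End}E$, a direct summand of the semisimple left module $\operatorname{End}P$. We claim that $\Lambda'$ is the kernel of
$$\rho_*:\Lambda=H^1(\Gamma,\mathbb ZG)\to H^1(\Gamma,P)\otimes P^\vee .$$

For any lattice $L$, the group $H^1(\Gamma,L)/2$ embeds in $H^1(\Gamma,L/2L)$. So the condition at $L_\pm$ says that $\rho_*x$ is the reduction of a torsion class, that is, $\rho_*x\in\eta_\pm\otimes P^\vee$. As $\eta_+$ and $\eta_-$ are independent, the two conditions together say that $\rho_*x=0$. The $\mathbb F_2$-component of $\rho_*x$ then vanishes, which implies the conditions at $\mathbb Z$ and sgn. This proves the claim.

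The image of $\rho_*$ is stable under right multiplication by $\mathbb F_2\times\operatorname{End}E$. So it has the form $V_0\oplus(V_E\otimes E^\vee)$, with $V_0\subset H^1(\Gamma,\mathbb F_2)$ and $V_E\subset H^1(\Gamma,E)$.

Here $V_0$ and $V_0\oplus V_E$ are the images of $\Lambda$ under the projections $\mathbb ZG\to\mathbb F_2$ and $\mathbb ZG\to P$. By Lemma 6, they are the images of the norm maps in $H^1(T,\mathbb F_2)$ and $H^1(W/D,\mathbb F_2)$.

The norm is adjoint to the pullback. So the codimension of each image is the dimension of the space of étale double covers dominated by $W$. For $T$ this dimension is $\mu$.

The curve $W/D$ has first Betti number $6g-4+\alpha+2\beta+\delta$. Its three double covers dominated by $W$ have $\alpha+\delta$, $2\gamma+2\delta$ and $\alpha+2\gamma+\delta$ branch points [RR, Theorem 9.1(i)]. So for $W/D$ the codimension is $\mu+\nu$. Therefore
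$$k_3=2(6g-4+\alpha+2\beta+\delta-\mu-\nu)-(2g-\mu),$$
which is the stated value.

### 6.3. Computation of $k_0$

The number $k_0$ is the dimension of the image of $\bigoplus\Lambda_\chi$ in $\Lambda/2\Lambda=H^1(\Gamma,\mathbb F_2G)$.

For an $\mathbb F_2G$-module $M$, let $X(M)\subset H^1(\Gamma,M)$ be spanned by the images of the groups $H^1(\Gamma,L_\chi)$ under all $G$-maps $L_\chi\to M$. This construction commutes with direct sums.

By Frobenius reciprocity, the reductions of the maps $\Phi(\,\cdot\otimes\xi)$ are all the $G$-maps $L_\chi\to\mathbb F_2G$. Since $L_\chi/2L_\chi$ is semisimple, they land in the socle $\mathbb F_2\oplus E^2$ of $\mathbb F_2G$. By inflation and restriction, the kernel of
$$H^1(\Gamma,\mathbb F_2\oplus E^2)\to H^1(\Gamma,\mathbb F_2G)$$
is $H^1(G,\mathbb F_2\oplus E^2)$. This kernel lies in $X(\mathbb F_2\oplus E^2)$, because $\eta_\pm\in X(P)$. Hence
$$k_0=\big(\dim X(\mathbb F_2)-1\big)+2\big(\dim X(E)-1\big).\tag{7}$$
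The Euler characteristic of (3) gives
$$\dim H^1(\Gamma,\mathbb F_2)=2g-1+\alpha+\gamma+\delta+\mu\nu,\qquad\dim H^1(\Gamma,E)=4g-4+\alpha+2\beta+2\gamma+2\delta .$$

**Claim.** *$X(\mathbb F_2)=H^1(\Gamma,\mathbb F_2)$, and $X(E)$ has codimension $\mu(1-\nu)$ in $H^1(\Gamma,E)$.*

*Proof.* The kernel of res on $H^1(\Gamma,P)=\operatorname{Hom}(\theta^{-1}D,\mathbb F_2)$ consists of the characters trivial on all inertia groups. It is therefore $H^1(W/D,\mathbb F_2)$, the reduction of $H^1(\Gamma,\mathbb Z[G/D])$. Since $\mathbb Z\oplus R_3$ has index 3 in $\mathbb Z[G/D]$, this kernel lies in $X(P)$.

So we may compute both codimensions after applying res. By (4), the restrictions of classes in $H^1(\Gamma,L_\pm)$ are represented by exactly the tuples
$$(z_i)\in\bigoplus_iL_\pm\langle C_i\rangle\quad\text{with}\quad\sum_is(z_i)=0 .\tag{8}$$

For $M=\mathbb F_2$, the image of res consists of the sum-zero tuples indexed by the branch points of even order. At each such point, $s$ maps $L_-\langle C_i\rangle$ onto $\mathbb F_2$. So all these tuples come from $L_-$.

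For $M=E$, the map res is onto, because $E_G=0$. The local group in (4) is $0$ for types $\alpha$ and $\beta$, is $E$ for type $\gamma$, and is $E/\langle e_3\rangle$ for type $\delta$. In the last two cases it is generated by $e_1,e_2\in L_\pm\langle C_i\rangle$. So the parity condition in (8) is the only obstruction to lifting a tuple. There are four cases.

- If $\alpha>0$, correct the parity by adding $e_3\in L_-\langle C_i\rangle$ at a point of type $\alpha$. This does not change the tuple for $E$.
- If $\delta>0$, do the same with $e_3\in L_+\langle C_i\rangle$ at a point of type $\delta$.
- If $\alpha=\gamma=\delta=0$, the target of res is zero.
- If $\alpha=\delta=0<\gamma$, the target is $E^\gamma$. At points of type $\gamma$, the lattices $L_\pm\langle C_i\rangle$ coincide, and their reductions modulo 2 map isomorphically onto $E$. At points of type $\beta$, $s$ vanishes on $L_\pm\langle C_i\rangle$. So (8) defines the same hyperplane of $E^\gamma$ for both signs. Nothing else contributes: $R_3\langle C_i\rangle=0$ for type $\gamma$, and $\mathbb Z$ and sgn have no nonzero map to $E$.

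The codimension is 1 in the last case and 0 in the others. ∎

Substituting in (7),
$$k_0=10g-12+3\alpha+4\beta+5\gamma+5\delta-2\mu+3\mu\nu .$$
Solving (6) for $k_1$ and $k_2$ proves Theorem 3. ∎

For example, a general rational function of degree four has $g=0$ and $\alpha=6$, and then
$$\ker\phi\cong(\mathbb Z/2)^{13}\oplus(\mathbb Z/4)^5\oplus(\mathbb Z/8)^2\oplus(\mathbb Z/3)^3 .$$

## 7. Proof of Theorem 5

We evaluate the terms of Proposition 8. The degrees $f_\chi$ are $1,1,4,4,5,5,6$, so $I=2^{130}3^{42}5^{35}$. Write $R_k'=R_k\otimes\mathrm{sgn}$. Give $Z$ the form for which the edges are orthonormal. Then $\det R_k=k$, and $\det Z=125$, the number of spanning trees.

**The groups $H^1$.** An invariant of $R_k\otimes\mathbb Q/\mathbb Z$ is a constant vector killed by $k$. For $R'_k$ it must also be killed by 2. An invariant of $Z\otimes\mathbb Q/\mathbb Z$ has the same value on all oriented edges, so that value is $0$ or $1/2$. Both occur, since every vertex has even degree.

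Thus $H^1(G,L)$ has orders $2,5,1,6,2,2$ for $L=\mathrm{sgn},R_5,R_5',R_6,R_6',Z$. Hence
$$|G|\prod_\chi|H^1(G,L_\chi)|^{f_\chi}=2^{20}3^65^5 .$$

**The groups $Q$.** Clearly $|Q(\mathrm{sgn})|=2^{\mu'}$. The group $\mathfrak A_5$ is transitive on the roots $e_i-e_j$ of $R_5$ and of $R_6$, and every root is a sum of two roots. So these lattices and their twists have zero coinvariants.

The lattice $Z$ is generated by the oriented triangles, which form one orbit. Hence $Z_G=\mathbb Z/2$, detected by the parity of the length. Every involution reverses some triangle, whereas $Z\langle C\rangle$ maps to zero in $Z_G$ when $|C|$ is odd. So $|Q(Z)|=2^{\nu'}$.

**The local factors.** Suppose a generator of $C$ has cycle lengths $l_1,\dots,l_u$ on $k$ points. Then $R_k\langle C\rangle=\bigoplus R_{l_j}$, of determinant $\prod l_j$. For an even element of $S_5$, the same holds for $R'_k$.

For an odd element, $R_k'\langle C\rangle$ is the orthogonal complement in $\mathbb Z^k$ of the constant vector and the alternating vectors on the cycles of even length. These vectors span a saturated lattice, except when all $l_j$ are even, in which case it has index 2 in its saturation. So the determinant is $k\prod_{l_j\text{ even}}l_j$, divided by 4 in the exceptional case.

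The classes $2,22,3,4,5,32$ act on six points with cycle types $222,2211,33,411,51,6$.

Finally, $\det Z\langle C\rangle=125/\det\bar Z$, where $\bar Z$ is the orthogonal projection of $Z$ to the $C$-invariants. It is spanned by the $C$-averages of the triangles. For the six classes in order, $\bar Z$ has Gram matrices
$$\tfrac12\begin{pmatrix}4&-1&-1\\-1&4&-1\\-1&-1&4\end{pmatrix},\quad\tfrac12\begin{pmatrix}3&2\\2&3\end{pmatrix},\quad\tfrac13\begin{pmatrix}1&0\\0&5\end{pmatrix},\quad\big(\tfrac14\big),\quad\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\big(\tfrac13\big).$$

The table lists the resulting rank and determinant of each $L\langle C\rangle$, and then $\ell(C)$.

| $L$ | 2 | 22 | 3 | 4 | 5 | 32 |
|---|---|---|---|---|---|---|
| sgn | 1, 1 | 0, 1 | 0, 1 | 1, 1 | 0, 1 | 1, 1 |
| $R_5$ | 1, 2 | 2, 4 | 2, 3 | 3, 4 | 4, 5 | 3, 6 |
| $R_5'$ | 3, 10 | 2, 4 | 2, 3 | 3, 20 | 4, 5 | 3, 10 |
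| $R_6$ | 3, 8 | 2, 4 | 4, 9 | 3, 4 | 4, 5 | 5, 6 |
| $R_6'$ | 2, 12 | 2, 4 | 4, 9 | 4, 24 | 4, 5 | 4, 9 |
| $Z$ | 3, 20 | 4, 100 | 4, 225 | 5, 500 | 4, 125 | 5, 375 |
| $\ell(C)$ | $2^{55}3^{21}5^{16}$ | $2^{54}3^{16}5^{18}$ | $2^{88}3^{24}5^{18}$ | $2^{89}3^{29}5^{28}$ | $2^{96}3^{32}5^{24}$ | $2^{103}3^{33}5^{28}$ |

Substitution in Proposition 8 proves the theorem. ∎

For example, Bring's curve has $g=0$ and $n_2=n_4=n_5=1$, so $\deg\Phi=3^45^3$.
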